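# Small Black Holes from a Regular Horizon to Flat Space in Arbitrary Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gauss-Bonnet and Lovelock corrections give the two charge heterotic small black hole an $AdS_2\times S^{D-2}$ near horizon solution, whose entropy is $4\pi\sqrt{nw}$ in every dimension for Prester's choice of couplings. We ask whether this geometry is the horizon of an actual black hole. With these corrections alone, we prove that regular asymptotically flat solutions can exist for only one compactification radius and at most two values of $g^2\sqrt{nw}$. We then add finitely many gradient terms which leave the entropy function unchanged. For every $D\ge4$ we prove that the new action has asymptotically flat black holes with an analytic horizon, for arbitrary moduli and all large charges of bounded ratio. Their entropy is exactly $4\pi\sqrt{nw}$, and the ratio of their mass to the BPS mass tends to one. The construction can also accommodate the complete four derivative heterotic action in this sector.

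**Contents**

1. Introduction and Summary
2. Lovelock Corrected Two Charge Black Holes and their Near Horizon Limit
3. Deformations of the Near Horizon Geometry and their Regularity
4. Modification of the Action by Gradient Terms
5. Existence of the Interpolating Solution
6. Continuation to Flat Space

## 1 Introduction and Summary

A heterotic string with $n$ units of momentum and $w$ units of winding on a circle has half-BPS states of entropy $4\pi\sqrt{nw}$ [1]. The supergravity solution with these charges has a singular horizon of zero area. A scaling argument shows that any entropy generated by $\alpha'$ corrections has the form $a\sqrt{nw}$ [2], and in four dimensions a supersymmetric curvature squared term gives $a=4\pi$ [3].

Sen [4] proposed that the corrected near horizon geometry in $D$ dimensions is $AdS_2\times S^{D-2}$. He found such a solution after adding the Gauss-Bonnet term, with $a=4\pi$ for $D=4,5$ only. Prester [5] then found Lovelock couplings which give $a=4\pi$ for all $D$ (see also [6]).

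These computations describe a black hole only if the near horizon solution can be continued outwards. It should first join the universal scaling region of the supergravity solution, and then flat space. This problem was posed in section 4 of [4].

The evidence known to us is numerical. In the supersymmetric four dimensional model the continuation oscillates at large distance [7]. Chen, Gal'tsov, Ohta and Orlov [8] studied a simplified Einstein frame Gauss-Bonnet model with one gauge field. At the heterotic dilaton coupling they found asymptotically flat solutions for $D\ge5$ but not for $D=4$. Those solutions have no free parameter apart from scalings, so the charge cannot be made large at fixed string coupling.

We prove two results. Here $g$ and $R$ are the asymptotic string coupling and the asymptotic radius of the circle.

1. **The actions of [4] and [5] are not sufficient.** Take Sen's action with $4\le D\le9$, or Prester's with any $D\ge4$. A regular black hole with their near horizon geometry must have $R=4\sqrt{n/w}$, and $g^2\sqrt{nw}$ can take at most two values.

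2. **Terms invisible to the near horizon computation repair this.** For every $D\ge4$ we construct a polynomial, covariant, T-duality invariant action with the same entropy function [9] and second order radial equations. It has the interpolating solution sought in [4]. It also has asymptotically flat black holes with an analytic horizon, for any $g,R$ and all large $n,w$ of bounded ratio. For Prester's couplings
$$S_{BH}=4\pi\sqrt{nw},\qquad M/M_{BPS}\to1\quad\text{as } n,w\to\infty .$$

Like those of [4,5], our action is a model. The new terms are designed for the purpose and are not derived from string theory. They cannot affect the entropy, which is fixed by the Lovelock couplings.

Several ingredients come from earlier work. Non-integer and resonant exponents at extremal horizons have been studied in [10]. Our auxiliary Lagrangian is that of the charged black hole of two dimensional string theory [11] with one more scalar, and that black hole was related to elementary strings in [12]. We solve it by the harmonic function method of chiral null models [13]. The use of field strengths to build couplings adapted to spherical symmetry follows [14].

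Section 2 recasts the near horizon results of [4,5] in terms of one potential. Section 3 proves the first result. Section 4 defines the new action and states the second result precisely, and sections 5 and 6 prove it. As in [4] we set $\alpha'=16$ and $G_N=2$. We write $k=D-2$ and $\alpha=D-3$, and $\Omega_k$ is the volume of the unit $k$-sphere.

## 2 Lovelock Corrected Two Charge Black Holes and their Near Horizon Limit

The fields are the string metric, the dilaton $S=e^s$, the radius modulus $T=e^\chi$ and two gauge fields. We start from
$$
\mathcal S_0=\frac1{32\pi}\int d^Dx\sqrt{-\det G_{\mu\nu}}\;S\Big[\sum_{m\ge1}\lambda_mE_m+(\partial s)^2-(\partial\chi)^2-T^2F^{(1)}_{\mu\nu}F^{(1)\mu\nu}-T^{-2}F^{(2)}_{\mu\nu}F^{(2)\mu\nu}\Big].\tag{2.1}
$$
The $E_m$ are the Lovelock densities, with $E_1$ the scalar curvature and $E_2$ the Gauss-Bonnet term, and $\lambda_1=1$. The two choices of interest are
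$$
\text{Sen: }\ \lambda_2=2C,\ \ \lambda_{m>2}=0;\qquad\qquad\text{Prester: }\ \lambda_m=4^{m-1}/m!\,.\tag{2.2}
$$
We take $C>0$. At the heterotic value $C=1$ the two actions coincide for $D=4,5$.

We consider static, spherically symmetric configurations
$$
ds^2=-e^{2G}dt^2+d\xi^2+\rho^2d\Omega_k^2,\qquad \rho=e^F,\qquad A^{(i)}_t=\psi_i ,\tag{2.3}
$$
and denote $d/d\xi$ by a prime. Let
$$
x=\frac1\rho,\quad p=\rho',\quad X=S\rho^k,\quad e_1=2e^{\chi-G}\psi_1',\quad e_2=2e^{-\chi-G}\psi_2',\quad Z=\tfrac12(e_1^2+e_2^2).\tag{2.4}
$$
Put $c_m=k!/(k-2m)!$, with $c_m=0$ for $2m>k$, and define
$$
U=\sum_m\lambda_mc_m\rho^{k-2m}(1-p^2)^m,\qquad
V=2\sum_m m\lambda_mc_{m-1}\rho^{k-2m+2}(1-p^2)^{m-1},\qquad
J=\int_0^p\partial_\rho V\,dp .\tag{2.5}
$$
The Lovelock densities of a warped product, given in eq. (4.2) of [5], then take the form
$$
e^G\rho^k\sum_m\lambda_mE_m=e^G(U-p'\,\partial_\rho V)-(e^GG'V)' .\tag{2.6}
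$$
We substitute $p'\partial_\rho V=J'-p\,\partial_\rho J$ and integrate by parts. The action becomes $\frac{\Omega_k}{32\pi}\int dt\,d\xi\,e^GX\ell_0$, where
$$
\ell_0=\rho^{-k}\big[VG's'+J(G'+s')+U+p\,\partial_\rho J\big]+s'^2-\chi'^2+Z .\tag{2.7}
$$

Every action in this paper reduces to such a first order function $\ell$. The field equations are its Euler-Lagrange equations, together with the constraint from varying $G_{\xi\xi}$, which sets the radial Hamiltonian to zero. The remaining components vanish by rotation and time reversal symmetry. With the charge normalization of [4], the gauge field equations integrate to
$$
XT\,\frac{\partial\ell}{\partial e_1}=Q_1\equiv\frac{8\pi n}{\Omega_k},\qquad
\frac XT\,\frac{\partial\ell}{\partial e_2}=Q_2\equiv\frac{8\pi w}{\Omega_k}.\tag{2.8}
$$
We take $n,w>0$.

In these variables the supergravity solution is
$$
\rho=\xi,\quad e^{-2G}=H_1H_2,\quad S=\frac{\sqrt{H_1H_2}}{g^2},\quad T=\frac R4\sqrt{\frac{H_1}{H_2}},\quad e_i=-\frac{H_i'}{H_i},\quad H_i=1+\frac{N_i}{\rho^\alpha},\tag{2.9}
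$$
with parameters and mass
$$
N_1=\frac{4g^2Q_1}{\alpha R},\qquad N_2=\frac{g^2RQ_2}{4\alpha},\qquad M_{BPS}=g^{2/k}\Big(\frac nR+\frac{wR}{16}\Big).\tag{2.10}
$$
For $\rho^\alpha\ll N_i$ it reduces to the scaling solution
$$
p=1,\qquad e^G\propto\rho^\alpha,\qquad S=\frac{\sqrt{Q_1Q_2}}{\alpha\rho^\alpha},\qquad T=\sqrt{\frac nw},\qquad e_i=\frac\alpha\rho .\tag{2.11}
$$
An *interpolating solution* is one which joins $AdS_2\times S^k$ to (2.11).

To describe the horizon we introduce three functions of $F$,
$$
\mathcal R=\rho^{-k}U|_{p=0},\qquad \varphi=\tfrac12\rho^{-k}V|_{p=0},\qquad \mathcal V=\mathcal R/\varphi^2 .\tag{2.12}
$$
The first two are polynomials in $x^2$, with $\mathcal R=k\alpha x^2+O(x^4)$ and $\varphi=1+O(x^2)$. A subscript $F$ will denote a derivative. We also set $\Phi=X\varphi$ and $B=\Phi'/\Phi$.

We eliminate the $\psi_i$ by a Legendre transformation at fixed $Q_i$. To second order in $s',F',\chi'$, the Lagrangian $e^GX\ell_0$ becomes
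$$
e^G\Big[2G'\Phi'+\Phi\Big(\frac{B^2}\varphi+2\beta BF'-h_LF'^2-\frac{\chi'^2}\varphi\Big)+W\Big],\qquad
W=\varphi\Big[\Phi\mathcal V-\frac{Q_1Q_2}{\Phi}\cosh2(\chi-\chi_0)\Big].\tag{2.13}
$$
Here $e^{2\chi_0}=n/w$ and
$$
j=k+\frac{\varphi_F}\varphi,\qquad \beta=j\Big(1-\frac1\varphi\Big),\qquad h_L=j^2\Big(1-\frac1\varphi\Big)+j-(\ln\varphi)_{FF}.\tag{2.14}
$$

A solution with constant $\Phi,F,\chi$ and $G'=\omega$ requires $W=\partial_FW=\partial_\chi W=0$ and $\partial_\Phi W=2\omega^2$. Hence $F$ sits at a critical point $F_0$ of $\mathcal V$, and
$$
\chi=\chi_0,\qquad \Phi_0=\sqrt{Q_1Q_2/\mathcal V_0},\qquad \omega^2=\varphi_0\mathcal V_0,\qquad Z_0=\varphi_0^2\mathcal V_0 .\tag{2.15}
$$
The $AdS_2$ radius is $1/\omega$. Since $\Phi$ multiplies the two dimensional scalar curvature, the Wald entropy is
$$
S_{BH}=\frac{\Omega_k\Phi_0}{8}=\frac{\pi}{\sqrt{\mathcal V_0}}\,\sqrt{nw}.\tag{2.16}
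$$
We shall also need $h_0=-\frac14(\ln\mathcal V)_{FF}$, evaluated at $F_0$.

For Sen's couplings put $q=4Ck\alpha x^2$ and $q_0=k\alpha/(4k-6)\ge1$. The critical point is at $q=q_0$, and
$$
\varphi=1+q,\qquad \mathcal V=\frac{q\,[2+(1-q_0^{-1})q]}{8C(1+q)^2},\qquad \mathcal V_0=\frac{q_0}{8C(1+q_0)},\qquad h_0=\frac2{(1+q_0)^2}.\tag{2.17}
$$
This reproduces the entropy found in [4].

For Prester's couplings $\varphi=1+4\mathcal R$, so that
$$
\mathcal V=\frac{\varphi-1}{4\varphi^2},\qquad \varphi_0=2,\qquad \mathcal V_0=\frac1{16},\qquad h_0=\frac{\varphi_F^2}8 .\tag{2.18}
$$
This gives $a=4\pi$ for all $D$, as in [5].

Both choices satisfy
$$
\lambda_m\ge0,\qquad h_0>0,\qquad \mathcal V_F<0\ \text{ for } F>F_0 .\tag{2.19}
$$

## 3 Deformations of the Near Horizon Geometry and their Regularity

In this section the action is (2.1), with Sen's couplings for $4\le D\le9$ or Prester's for $D\ge4$. Consider a solution for which $\Phi,F,\chi,G'$ tend to their values in (2.15) as $\xi\to-\infty$, while $\Phi',F',\chi'\to0$.

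The coordinate $r=\int_{-\infty}^\xi e^Gd\xi$ is an affine parameter on radial null geodesics, and $e^G/r\to\omega$. We call the horizon *regular* if $\rho,S,T$ are $C^2$ functions of $r$ up to $r=0$. We shall show that, up to a shift of $\xi$ and a rescaling of $t$, there are at most two regular solutions near the horizon besides $AdS_2\times S^k$ itself.

We begin with the exact equation for $\delta\chi=\chi-\chi_0$. For a regular horizon it integrates to
$$
e^{2G}X\,\partial_r\chi=\int_0^r\frac{Q_1Q_2}{X}\,\sinh(2\delta\chi)\,dr .\tag{3.1}
$$
By (2.15), $Q_1Q_2/X^2\to\varphi_0\omega^2$. In all the cases considered $2\le\varphi_0<3$, because $q_0<2$ for $k\le7$.

Write $\delta\chi=cr+O(r^2)$. The leading order of (3.1) gives $c=\varphi_0c$, so $c=0$. Thus $\mu_1=\sup_{0<r<r_1}|\delta\chi|/r^2$ is finite. Inserting this bound in (3.1) and integrating once more gives
$$
\mu_1\le\big(\varphi_0/3+o(1)\big)\,\mu_1\qquad(r_1\to0).\tag{3.2}
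$$
Hence $\delta\chi$ vanishes near the horizon, and by its equation of motion it vanishes everywhere.

We now set $\chi=\chi_0$ and linearize the other equations using (2.13). The constraint and the $F$ equation are
$$
\delta\Phi'=\omega\,\delta\Phi,\qquad
h_L(\delta F''+\omega\,\delta F')-2h_0\omega^2\,\delta F=\omega^2\Big(2\beta-\frac{\varphi_F}\varphi\Big)\frac{\delta\Phi}{\Phi_0}.\tag{3.3}
$$
The $\Phi$ equation determines $\delta G''+2\omega\,\delta G'$ in terms of $\delta\Phi,\delta F,\delta F'$. We check below that $h_L>0$. The full equations therefore define an analytic flow near a fixed point in four dimensions, with exponents
$$
\omega,\quad \nu\omega,\quad -(1+\nu)\omega,\quad -2\omega;\qquad \nu(\nu+1)=2h_0/h_L,\quad\nu>0 .\tag{3.4}
$$
Our solution lies on the two dimensional unstable manifold, on which $\delta\Phi$ and $\delta F$ are coordinates. Regularity requires both to be $O(r)=O(e^{\omega\xi})$.

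For $D\ge5$ we claim that $h_L>h_0$, so that $\nu<1$. With Sen's couplings,
$$j>k-2\ge1,\qquad 1-\frac1{\varphi_0}\ge\frac12,\qquad(\ln\varphi)_{FF}=\frac{4q_0}{(1+q_0)^2}\le1 .$$
Therefore $h_L>\frac12\ge h_0$. This also covers Prester's action for $D=5$.

For Prester's action with $k\ge4$, write $\varphi_0=\sum_{m\ge0}t_m=2$, where $t_m=c_m(4x_0^2)^m/m!$. Since $t_0=1$ we have $t_1\le1$, and so $mt_m\le t_1t_{m-1}\le t_{m-1}$. Let $\mu=\sum mt_m=k-j$. Summing the inequality gives $\mu\le2$ and $\sum m(m-1)t_m\le\mu$. Hence
$$(\ln\varphi)_{FF}=2\sum_m m^2t_m-\mu^2\le4\mu-\mu^2 .$$
Using $h_0=\mu^2/2$ we obtain
$$
h_L-h_0\ge\tfrac12(k-\mu)^2+k-5\mu+\tfrac12\mu^2 .\tag{3.5}
$$
The right hand side decreases with $\mu$ on $[0,2]$, so it is at least $3/2$ for $k\ge5$. For $k=4$ we have $t_1+t_2=1$ and $2t_2\le t_1$. Then $\mu=1+t_2\le4/3$, and the right hand side is at least $16/9$. This proves the claim.

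For $D\ge5$ the flow on the unstable manifold is thus a node with two distinct rates. Exactly two orbits leave such a node at the faster rate, which here is $\omega$. Only these can be regular.

For $D=4$ we have $j=1$, $\beta=h_L=h_0=\frac12$ and $\varphi_F/\varphi=-1$. Then $\nu=1$, and the source in (3.3) is non-zero and resonant. We use Poincaré's theorem [15] in the following form: an analytic vector field whose eigenvalues at a fixed point are all equal and non-zero is analytically conjugate to its linear part. It follows that $\delta F\sim r\ln r$, except on the two orbits tangent to $\delta\Phi=0$. Again at most two orbits are regular.

The excluded orbits are physically singular, since the Ricci tensor contracted twice with the tangent of a radial null geodesic is $-k\,\partial_r^2\rho/\rho$.

Finally, consider asymptotically flat solutions which have a regular horizon and are analytic outside it. Analyticity is automatic wherever the radial equations can be solved for the second derivatives. Such a solution is determined by its form near the horizon.

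Constancy of $T$ gives $R=4\sqrt{n/w}$. Different charges are related by the two scaling symmetries of the equations: one rescales $S$, and the other rescales $T$ together with the gauge fields. Both preserve $g^2\sqrt{nw}$, so this quantity takes at most two values. In particular, there is no regular black hole at large $nw$ and fixed $g$.

## 4 Modification of the Action by Gradient Terms

The obstruction came from the kinetic terms in (2.13), whereas the entropy depends only on $\mathcal V$. We shall change the former and keep the latter. From now on the couplings are arbitrary subject to (2.19).

Define $h(F)$ by
$$
\varphi h=k\Big(1-\frac{x^2}{x_0^2}\Big)+\varphi_0h_0\frac{x^2}{x_0^2}+2\varphi_F^2\Big(\frac1\varphi-\frac1{\varphi_0}\Big).\tag{4.1}
$$
Then $h=k$ at $x=0$ and $h=h_0$ at $x=x_0$. Since $\varphi\le\varphi_0$ for $|x|\le x_0$, $h$ is positive in this range. Our auxiliary Lagrangian is
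$$
\ell_*=\varphi\big(2G'B+B^2-hF'^2-\chi'^2\big)+\varphi_FF'B+\mathcal R+Z,\qquad B=s'+jF' .\tag{4.2}
$$
It is a polynomial, because the terms proportional to $\varphi_F^2F'^2/\varphi$ cancel.

Let $\Delta=\ell_*-\ell_0$. The two Lagrangians have the same two derivative part, and both contain $2\varphi G'B+\mathcal R+Z$. Comparing (2.7) with (4.2), every monomial in $\Delta$ is a product of powers of $x^2$ and $F'^2$ with one of
$$
s'^2,\qquad \chi'^2,\qquad s'F',\qquad F'^2,\qquad G's'F'^2,\qquad G'F'^3 .\tag{4.3}
$$
Its total degree lies between $4$ and $2D$. For example, for $D=4$ and $C=1$ we have $q=8x^2$ and
$$
\Delta=q\,(s'^2-2s'F'-7F'^2-\chi'^2)+4q^2F'^2+16\,G's'F'^2 .\tag{4.4}
$$

To write such terms covariantly we introduce
$$
\begin{gathered}
\Pi^\mu{}_\nu=2T^2F^{(1)\mu\lambda}F^{(1)}_{\lambda\nu}+2T^{-2}F^{(2)\mu\lambda}F^{(2)}_{\lambda\nu},\qquad Z=\tfrac12\Pi^\mu{}_\mu,\qquad \bar\Pi^\mu{}_\nu=Z\delta^\mu_\nu-\Pi^\mu{}_\nu,\\
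Y_\nu=-\frac1k\nabla_\mu\bar\Pi^\mu{}_\nu,\qquad \Xi^{\mu\nu}=Y^2\,\Pi^{\mu\nu}-Z\,Y^\mu Y^\nu .
\end{gathered}\tag{4.5}
$$
On the ansatz (2.3), $Z$ agrees with (2.4). The tensors $\Pi$ and $\bar\Pi$ are $Z$ times the projectors onto the $(t,\xi)$ plane and onto the sphere. Also $Y_\nu=Z\,\partial_\nu F$, and $\Xi$ is $Z^3F'^2$ times the projector onto the time direction. Therefore
$$
\begin{gathered}
s'^2=(\partial s)^2,\qquad \chi'^2=(\partial\chi)^2,\qquad Zs'F'=Y\cdot\partial s,\qquad Z^2F'^2=Y^2,\\
Z^2x^2=Y^2+\frac1{k\alpha}\bar\Pi^{\mu\rho}\bar\Pi^{\nu\sigma}R_{\mu\nu\rho\sigma},\\
Z^3G's'F'^2=\Xi^{\mu\nu}\nabla_\mu\nabla_\nu s,\qquad Z^4G'F'^3=-\frac1k\Xi^{\mu\rho}\bar\Pi^{\nu\sigma}R_{\mu\nu\rho\sigma}.
\end{gathered}\tag{4.6}
$$
Thus $Z^d\Delta$ is the restriction of a covariant polynomial for any integer $d\ge2D$.

Fix such a $d$ and a positive integer $K$. Our action is
$$
\mathcal S=\mathcal S_0+\frac1{32\pi}\int d^Dx\sqrt{-\det G_{\mu\nu}}\;S\;\theta(Z/Z_0)\,\Delta,\qquad \theta(z)=\big[1-(1-z)^K\big]^d .\tag{4.7}
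$$
Here $Z_0$ is the pure number in (2.15). Since $z^d$ divides $\theta$, the rules (4.6) turn $\theta\Delta$ into a covariant polynomial. This action has the following properties.

- It is independent of the charges and the asymptotic moduli. It respects T-duality and the two scaling symmetries used in [2,4].
- Every new term has at least $2d+4$ derivatives, so it agrees with (2.1) to any desired order in $\alpha'$.
- It reduces to $\ell=\ell_0+\theta\Delta$, so the radial equations are of second order.
- Every new term is at least quadratic in $Y,\partial s,\partial\chi$. These vanish on all $AdS_2\times S^k$ backgrounds, so the entropy function, the solution (2.15) and the entropy (2.16) are unchanged.

We can now state the main result. *Let $D\ge4$, assume (2.19), and let $K$ be sufficiently large. Then the following hold for the action (4.7).*

**(i)** *There is a solution interpolating between (2.15) and (2.11).*

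**(ii)** *For every $\Lambda>1$ there is an $N_0$ with the following property. If $g,R,n,w$ give $N_1,N_2\ge N_0$ and $\Lambda^{-1}\le N_1/N_2\le\Lambda$ in (2.10), there is an asymptotically flat solution with these moduli and charges and with near horizon geometry (2.15). The ratio $M/M_{BPS}$ tends to $1$ as $N_i\to\infty$ in this range.*

**(iii)** *All these solutions extend analytically through the future horizon and have the entropy (2.16). The radial equations are non-degenerate along them, so cusps of the kind found in [8] do not occur.*

## 5 Existence of the Interpolating Solution

We first bring $\rho=\infty$ to a finite point of phase space. Define
$$
u=\rho\,(G',s',F',\chi',e_1,e_2),\qquad \hat\ell(x,u)=\rho^2\ell,\qquad d\tau=d\xi/\rho .\tag{5.1}
$$
The function $\hat\ell$ is a polynomial in $x^2$ and $u$, and at $x=0$ it is that of supergravity. After removing overall exponentials, the equations of motion become
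$$
\frac{dx}{d\tau}=-px,\qquad \frac{\partial^2\hat\ell}{\partial u^a\partial u^b}\frac{du^b}{d\tau}=f_a,\qquad u^a\frac{\partial\hat\ell}{\partial u^a}-\hat\ell=0 .\tag{5.2}
$$
Here $f_a$ is linear in $\hat\ell$, $x\partial_x\hat\ell$, $\partial_u\hat\ell$ and $x\partial_x\partial_u\hat\ell$, with coefficients polynomial in $u$. Where the Hessian is invertible and the constraint surface is smooth, (5.2) is an analytic flow in six dimensions. We allow small negative $x$, so that points with $x=0$ are interior points.

We shall solve this system for $\ell_*$ and then show that the solution survives for (4.7). Set
$$
d\zeta=\sqrt\varphi\,d\xi,\qquad G_{1,2}=G+\tfrac12\ln\varphi\mp\chi,\qquad \Sigma=G+\tfrac12\ln\varphi+\ln\Phi,\qquad \epsilon_i=2e^{-G_i}\dot\psi_i=\frac{e_i}\varphi,\tag{5.3}
$$
with a dot denoting $d/d\zeta$. Substitution in (4.2) gives
$$
e^GX\ell_*\,d\xi=e^\Sigma\Big[\dot\Sigma^2-h\dot F^2+\mathcal V+\tfrac12\sum_i(\epsilon_i^2-\dot G_i^2)\Big]d\zeta .\tag{5.4}
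$$
The Hessian is invertible because $h>0$.

In terms of $y=\sqrt h\,\dot F/\dot\Sigma$ and $\delta_i=\dot G_i-\epsilon_i$, the equations of motion of (5.4) are
$$
\ddot\Sigma=\mathcal V-\dot\Sigma^2,\qquad \dot y=\frac{\mathcal V}{\dot\Sigma}(y_*-y),\qquad \dot\epsilon_i=\epsilon_i(\epsilon_i+\delta_i-\dot\Sigma),\qquad \dot\delta_i=-(\dot\Sigma+\epsilon_i)\delta_i ,\tag{5.5}
$$
where $y_*(F)=-\mathcal V_F/(2\mathcal V\sqrt h)$. The constraint is
$$
(1-y^2)\dot\Sigma^2=\mathcal V+\tfrac12\sum_i\delta_i(\delta_i+2\epsilon_i).\tag{5.6}
$$

Let $\kappa=\sqrt{\mathcal V_0}$. We need three fixed points, all with $\delta_i=0$. Their exponents follow by linearizing (5.5), and are given with respect to $\kappa\zeta$ for $P_h$ and $\tau$ for the other two.

| Point | Location | Exponents of $(x,y)$ | of each $\epsilon_i$ | of each $\delta_i$ |
|---|---|---|---|---|
| $P_h$, the horizon (2.15) | $x=x_0,\ y=0,\ \epsilon_i=\dot\Sigma=\kappa$ | $1,\ -2$ | $1$ | $-2$ |
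| $P_s$, the scaling solution (2.11) | $x=0,\ y=k^{-1/2},\ \rho\dot\Sigma=k,\ \rho\epsilon_i=\alpha$ | $-1,\ -\alpha$ | $\alpha$ | $-2\alpha$ |
| $P_f$, flat space | $x=0,\ y=k^{-1/2},\ \rho\dot\Sigma=k,\ \rho\epsilon_i=0$ | $-1,\ -\alpha$ | $-\alpha$ | $-\alpha$ |

At $P_s$ and $P_f$ the variables are $\rho\epsilon_i$ and $\rho\delta_i$. At $P_h$ we used $y_*\simeq2\sqrt{h_0}\,(F-F_0)$, which is the reason for choosing $h(F_0)=h_0$. By (5.6), $\dot\Sigma$ has no first order variation at $P_h$ when $\delta_i=0$. Hence the linearized flow on the three dimensional unstable subspace of $P_h$ is a multiple of the identity.

The surface $\delta_i=0$ is invariant. On it $\dot\Sigma^2=\mathcal V/(1-y^2)$, and the pair $(F,y)$ decouples:
$$
\frac{dF}{d\Sigma}=\frac y{\sqrt h},\qquad \frac{dy}{d\Sigma}=(1-y^2)(y_*-y).\tag{5.7}
$$
Follow the orbit which leaves $(F_0,0)$ towards larger $F$. By (2.19), $y_*>0$ for $F>F_0$. The orbit therefore stays in $0<y<1$, exists for all $\Sigma$, and has increasing $F$.

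If $F$ had a finite limit $F_1$, then $y$ would tend to $\min(1,y_*(F_1))>0$, contradicting the first equation. Thus $F\to\infty$. Since $y_*\to k^{-1/2}<1$, we get $y\to k^{-1/2}$. It follows that $\rho\dot\Sigma\to k$ and $\dot\rho\to1$.

On this background the remaining equations are solved by
$$
\epsilon_i=e^{-\Sigma}\Big/\Big(b_i+\int_\zeta^\infty e^{-\Sigma}d\zeta\Big),\tag{5.8}
$$
with constants $b_i$. For any $b_i$, l'Hôpital's rule gives $\epsilon_i\to\kappa$ as $\zeta\to-\infty$. So these orbits lie in the unstable manifold $W^u(P_h)$. For $b_1=b_2=0$ the same rule gives $\rho\epsilon_i\to k-1=\alpha$ as $\zeta\to\infty$. We have found an orbit $\Gamma$ from $P_h$ to $P_s$.

Two properties of $\Gamma$ are needed. The first is that $W^u(P_h)$ meets the stable manifold $W^s(P_s)$ transversally along it. Varying $b_i$ changes $\epsilon_i$ alone, at fixed $x,y,\delta_i$. Thus the tangent space of $W^u(P_h)$ contains both $\epsilon_i$ directions everywhere on $\Gamma$. These directions span the unstable subspace of $P_s$, and so they complement the tangent space of $W^s(P_s)$ close to $P_s$.

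The second is a bound on $Z$. On $\Gamma$ we have $\ddot\Sigma=-y^2\dot\Sigma^2<0$, so that $\int_\zeta^\infty e^{-\Sigma}d\zeta\ge e^{-\Sigma}/\dot\Sigma$. Hence $0<\epsilon_i\le\dot\Sigma\le\kappa$. Together with $\varphi\le\varphi_0$, this gives $z\equiv Z/Z_0\le1$. Moreover $\rho^2Z$ is positive on $\Gamma$ and at both of its ends.

We can therefore choose a compact neighbourhood $\mathcal O$ of the closure of $\Gamma$, and a constant $c>0$, such that $h>0$, $\rho\dot\Sigma>0$, $\rho^2Z\ge cZ_0$ and
$$
c\,x^2\le z\le\tfrac32\qquad\text{on }\mathcal O .\tag{5.9}
$$

We now return to the action (4.7), for which
$$
\hat\ell=\hat\ell_*-x^2\,\big(1-\theta(z)\big)\,\hat\Delta(x,u).\tag{5.10}
$$
Here $\hat\Delta=\rho^4\Delta$ is a polynomial independent of $K$. The factor $1-\theta$ is not small near $x=0$, but there the factor $x^2$ is.

To make this quantitative, note that $|1-z|\le e^{-z/3}$ on $[0,\frac32]$. Also $1-\theta$ is a fixed polynomial in $(1-z)^K$ without constant term. Each action of $z\partial_z$ costs at most a constant times $1+Kz$. Therefore, for $K\ge4$,
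$$
\big|(z\partial_z)^l(1-\theta)\big|\le C_1e^{-Kz/4},\qquad l\le3,\tag{5.11}
$$
with $C_1$ independent of $K$.

On $\mathcal O$, the operators $x\partial_x$ and $\partial_u$ act on $\theta$ as $z\partial_z$ times a smooth function. The change in each coefficient of (5.2) is thus a finite sum of terms $x^2(z\partial_z)^l(1-\theta)$, with $l\le2$, multiplied by fixed smooth functions. By (5.9) and (5.11), these terms and their first derivatives in $(x,u)$ are bounded by
$$
C_2\,|x|\,e^{-cKx^2/4}=O(K^{-1/2}).\tag{5.12}
$$
For large $K$ the Hessian is therefore invertible on $\mathcal O$. Both the constraint surface and the vector field converge in $C^1$ to those of $\ell_*$ as $K\to\infty$.

The perturbation in (5.10) vanishes to order $K$ at $z=1$ and to second order at $x=0$. So the three fixed points, their linearizations and the whole flow at $x=0$ are unchanged.

Compact pieces of the stable and unstable manifolds of a hyperbolic fixed point depend continuously, in the $C^1$ topology, on the vector field [16]. The transverse intersection along $\Gamma$ therefore persists, and for all large $K$ there is an orbit $\Gamma_K$ from $P_h$ to $P_s$.

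This orbit approaches $P_s$ exponentially in $\tau$. Hence $e^G\rho^{-\alpha}$, $S\rho^\alpha$ and $T$ have finite non-zero limits, and (2.8) fixes the last two to be those of (2.11). This proves (i).

Now consider any orbit in $W^u(P_h)$. This manifold is analytic, and with $\xi$ as time the linear part of the flow on it is $\omega$ times the identity. By Poincaré's theorem, $x$ and $u$ are convergent power series in $\lambda=e^{\omega\xi}$.

Since $G'-\omega$, $s'$ and $\chi'$ vanish at $\lambda=0$, the scalars are analytic in $\lambda$, and $e^G=\lambda A(\lambda)$ with $A$ analytic and $A(0)>0$. In the ingoing coordinate $v$, defined by $dv=dt+e^{-G}d\xi$,
$$
ds^2=-\lambda^2A^2dv^2+\frac{2A}\omega\,dv\,d\lambda+\rho^2d\Omega_k^2,\qquad F^{(1,2)}=\frac{A\,T^{\mp1}e_{1,2}}{2\omega}\,d\lambda\wedge dv .\tag{5.13}
$$
All fields extend analytically through $\lambda=0$. The near horizon limit is (2.15), and so the entropy is (2.16). This proves (iii) for $\Gamma_K$, and also for the orbits constructed in the next section.

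## 6 Continuation to Flat Space

We now fix $K$ and study the orbits of $W^u(P_h)$ which narrowly miss $P_s$. The argument takes place at small $x$, where $p$ is close to $1$ and the Hessian is close to that of supergravity. We rescale the time so that $d\tau=d\ln\rho$. Then $x\propto e^{-\tau}$ exactly.

We first identify the asymptotic data. Near $P_f$ the constraint determines $p$, leaving $x$ and $\eta=\rho\,(G',s',\chi',e_1,e_2)$ as coordinates. Flat space, $\eta=0$, is an exact solution for every $x$. The linearization of (5.5) at $P_f$ is diagonal, so
$$
\frac{d\eta}{d\tau}=-\alpha\,\eta+O\big(|x||\eta|+|\eta|^2\big).\tag{6.1}
$$
The point $P_f$ is a sink, and $|x|+|\eta|$ decays exponentially on its open basin of attraction. By (6.1), $e^{\alpha\tau}\eta(\tau)$ converges locally uniformly there. Its limit is therefore a continuous function of the initial point.

For $x>0$ it follows that $G,s,\chi,p$ approach constants, with corrections of order $\rho^{-\alpha}$ and with $p\to1$. The solution is asymptotically flat. Define on the basin the continuous functions
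$$
m_i=\frac1\alpha\lim_{\tau\to\infty}e^{\alpha\tau}\rho e_i ,\tag{6.2}
$$
with $\tau=0$ at the initial point. By (2.8) and (2.10), the solution through a point with $x>0$ has
$$
N_i=m_i/x^\alpha .\tag{6.3}
$$

The unstable manifold of $P_s$ lies at $x=0$, $p=1$, $\delta_i=0$. On it (5.5) reduces to $d(\rho e_i)/d\tau=\rho e_i(\rho e_i-\alpha)$. The square $0<\rho e_i<\alpha$ flows to $P_f$ and consists of the supergravity solutions (2.9). In this square $\rho e_i=\alpha m_i/(1+m_i)$, so $(m_1,m_2)\in(0,\infty)^2$ are coordinates. Let $\mathcal B$ be the compact part $(2\Lambda)^{-1}\le m_i\le2\Lambda$.

Choose a small $x_1>0$. Let $\mathcal D$ be a small two dimensional disc in $W^u(P_h)\cap\{x=x_1\}$, centred on $\Gamma_K$. The flow direction at its centre is tangent to $W^s(P_s)$, so the transversality established above implies that $\mathcal D$ is transverse to $W^s(P_s)$.

We apply the inclination lemma [16]. It concerns a disc which is transverse to the stable manifold of a hyperbolic fixed point and has the dimension of the unstable manifold. The image of such a disc after a time $\tau$ contains discs which converge in $C^1$, as $\tau\to\infty$, to any given compact disc in the unstable manifold.

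In our case the image lies at $x=x_1e^{-\tau}$. For every sufficiently small $x>0$ we thus obtain a continuous map
$$
\iota_x:\ \mathcal B\to W^u(P_h)\cap\{1/\rho=x\},\tag{6.4}
$$
which tends uniformly to the inclusion of $\mathcal B$ as $x\to0$.

For small $x$ the image of $\iota_x$ lies in the basin of $P_f$. Each of its points therefore lies on an orbit running from $P_h$ to flat space. Furthermore $(m_1,m_2)\circ\iota_x$ tends uniformly to the identity map of $\mathcal B$. By invariance of the Brouwer degree, its range contains $[\Lambda^{-1},\Lambda]^2$ for all small $x$.

Given large $N_1,N_2$ as in (ii), take $x=N_2^{-1/\alpha}$ and a point with $(m_1,m_2)=(N_1/N_2,1)$. By (6.3) its orbit has the required $N_i$. The additive constants in $s$ and $\chi$ are still free, and we choose them so that $S\to g^{-2}$ and $T\to R/4$. Then (2.10) shows that the charges are $n$ and $w$.

It remains to compute the mass, which is read from the $tt$ component $-S^{2/k}e^{2G}$ of the canonical metric. Comparison with (2.9) at the same charges and moduli gives
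$$
\frac M{M_{BPS}}=\lim_{\rho\to\infty}\frac{2\,(kG'+s')}{\alpha\,(e_1+e_2)} .\tag{6.5}
$$
By (6.1) this is a continuous function on a neighbourhood of $\mathcal B$. It equals $1$ on $\mathcal B$, where $G'=-s'=(e_1+e_2)/2$. It therefore tends to $1$ uniformly on the image of $\iota_x$ as $x\to0$. This completes the proof of (ii).

We close with three comments on the scope of the result.

1. **The complete four derivative action can be included.** Let $\mathcal L'$ be any covariant density whose reduction is a polynomial in $x^2,G',s',F',\chi',e_1,e_2$, with terms of even degree at least four. We require that it preserve flat space as a solution and be even in the gauge fields. Adding $(1-\theta)\mathcal L'$ to the Lagrangian only changes the polynomial $\hat\Delta$ in (5.10). The addition vanishes to order $K$ at the horizon, so the horizon solution and its entropy are unchanged, and (i)–(iii) hold with the same proof.

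   After field redefinitions, the four derivative heterotic action involves only first derivatives and the Riemann tensor [17]. In our sector, where the three form vanishes, it consists of Riemann squared, Riemann times two field strengths, and quartic terms in first derivatives. Ricci terms can be removed by the same redefinitions. We may therefore replace Riemann squared by $E_2$, and the Riemann tensor in the second type of term by its double dual. The latter terms reduce to multiples of $e_ie_j(x^2-F'^2)$. Hence all the four derivative terms omitted in [4,5] are of the form $\mathcal L'$, and $a=4\pi$ is compatible with them in every dimension.

2. **The value $4\pi$ comes from Prester's couplings.** The same freedom in $\mathcal L'$ lets us build the horizon from other couplings obeying (2.19), while retaining the heterotic four derivative action. So the existence of a regular global solution, even together with the correct four derivative terms, does not determine $a$.

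3. **Several questions remain open.** We have not computed the smallest allowed $K$, studied stability, or shown that $M=M_{BPS}$ at finite charge. Section 3 does not exclude global solutions of (2.1) with a singular horizon, nor the possibility that one of its two exceptional orbits reaches (2.11). Our action is also not supersymmetric. The result therefore does not conflict with the finding that the quadratic corrections of the ten dimensional theory leave the horizon singular [18], or with the argument against a decoupled $AdS_2$ region with sixteen supercharges [19]. Whether the exact tree level heterotic theory stretches the horizon is not decided here.
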